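\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Cu}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\vir}{\textup{vir}}
\newcommand{\RHom}{R\mathcal{H}om}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Obs}{Obs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
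\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Virasoro constraints as integration by parts]{Virasoro constraints for the Hilbert scheme of points as integration by parts\\ {\footnotesize (with an application to stable pairs on the cubic 3-fold)}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short direct proof of Moreira's Virasoro constraints for the Hilbert scheme of points on a smooth projective surface. The $(k+1)$-st power of the Atiyah class of the universal ideal is a vector field with coefficients in differential forms, and the $k$-th Virasoro operator is this vector field plus its divergence. The constraints then hold because there are no nonzero forms of degree larger than the dimension. The inputs are the smoothness of the Hilbert scheme, formal properties of Atiyah classes and Grothendieck--Riemann--Roch.

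The argument applies to every moduli space of stable pairs which is smooth of the expected dimension. With this we also reprove Moreira's second result, the constraints for the line class of a cubic 3-fold, without computing its partition functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Descendents}

Let $X$ be a smooth complex projective variety of dimension $d$. Varieties have pure dimension but may be disconnected, and cohomology has complex coefficients. We write $\DD^X$ for the free supercommutative algebra on symbols $\ch_i(\gamma)$, where $i\geq 0$ and $\gamma\in H^\ast(X)$. The symbols are linear in $\gamma$ and have the parity of $\gamma$. We set $\ch_{-1}=0$.

\begin{definition}
Let $M$ be a projective scheme, $\pi: M\times X\to M$ the projection, and $E$ a perfect complex of rank $1$ on $M\times X$. The geometric realization is the algebra homomorphism
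\[\DD^X\to H^\ast(M),\qquad \ch_i(\gamma)\mapsto -\pi_\ast\big(\ch_i(E)\,\gamma\big).\]
\end{definition}

Elements of $\DD^X$ are integrated by integrating their realizations. There are two examples to keep in mind.
\begin{enumerate}
\item $X=S$ is a surface, $M=S^{[n]}$ is the Hilbert scheme of $n$ points, and $E$ is the ideal of the universal subscheme $\Sigma_n$. In $K$-theory, $-E=\O_{\Sigma_n}-\O$.
\item $X$ is a 3-fold, $M=P_n(X,\beta)$ is the moduli space of stable pairs \cite{PT}, and $E=[\O\to\FF]$ is the universal pair. In $K$-theory, $-E=\FF-\O$. This space has a virtual class of dimension $d_\beta=\int_\beta c_1(X)$.
\end{enumerate}
In both cases we obtain the descendents of \cite{Mor}.

\subsection{Virasoro operators}

For $\gamma\in H^{p,q}(X)$ and $a\geq 0$ put
\[\tau_a(\gamma)=-a!\,\ch_{a+d-p}(\gamma).\]
The shift by the Hodge index is borrowed from \cite{BLM}. Let $\Delta: X\to X\times X$ be the diagonal. A sum indexed by $\Delta_\ast\alpha$ runs over the terms $\gamma^L\otimes\gamma^R$ of a K\"unneth decomposition of $\Delta_\ast\alpha$ into classes of pure Hodge types $(p^L,q^L)$ and $(p^R,q^R)$. A sum indexed by $p^L=0$, or by $p^R=0$, runs over the terms of $\Delta_\ast 1$ with that property.

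\begin{definition}
For $k\geq -1$, the Virasoro operator on $\DD^X$ is $\L_k=R_k+T_k+S_k$, with the following summands.
\begin{itemize}
\item $R_k$ is the derivation given, for $\gamma\in H^{p,q}(X)$, by
\[R_k\ch_i(\gamma)=\Big(\prod_{j=0}^k(i+p-d+j)\Big)\ch_{i+k}(\gamma).\]
\item $T_k$ is multiplication by the element
\[T_k=\sum_{j\equiv d \bmod 2}\ \sum_{\Delta_\ast\td_j(X)}\ \sum_{a+b=k}(-1)^{d-p^L}\tau_a(\gamma^L)\tau_b(\gamma^R).\]
\item Let $R_{-1}[\alpha]$ be the superderivation $\ch_i(\gamma)\mapsto\ch_{i-1}(\alpha\gamma)$. Then
\[S_kD=(k+1)!\sum_{p^L=0}R_{-1}[\gamma^L]\big(\ch_{k+1}(\gamma^R)\,D\big).\]
\end{itemize}
\end{definition}

For $d=2,3$ these are the operators of \cite{Mor}, with the usual convention that terms containing the factorial of a negative number are dropped. Only $T_k$ is written differently. For a surface, $\td_0=1$ contributes terms with $p^L+p^R=2$, whose sign is $(-1)^{p^Lp^R}$. For a 3-fold, $\td_1=c_1/2$ contributes terms with $p^L+p^R=4$, whose sign is $-(-1)^{p^Lp^R}$. The remaining terms come from $\td_d$, which is $(c_1^2+c_2)/12$ or $c_1c_2/24$, and have sign $+1$.

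\subsection{Virasoro constraints for the Hilbert scheme and for stable pairs}

Our purpose is to give a simple proof of the following theorem, established by Moreira \cite{Mor} under the assumption $H^1(S)=0$.

\begin{theorem}\label{main}
Let $S$ be a smooth projective surface. For all $n\geq 0$, $k\geq -1$ and $D\in\DD^S$,
\[\int_{S^{[n]}}\L_kD=0.\]
\end{theorem}

The earlier proofs known to us have two stages: the constraints are proved for some special surfaces, and then propagated to the others by the universal formulas of Ellingsrud, G\"ottsche and Lehn \cite{EGL}. In \cite{Mor} the special surfaces are toric. That case is due to Moreira, Oblomkov, Okounkov and Pandharipande \cite{MOOP}, and rests on Givental's Virasoro constraints in Gromov--Witten theory and on the descendent GW/PT correspondence. Bojko \cite{Boj} (see also Lim and Moreira \cite{LM}) later treated $\PP^2$ and $\PP^1\times\PP^1$ without Gromov--Witten theory. His proof uses quivers with relations, Joyce's wall-crossing formulas, and the vertex algebra interpretation of the constraints found by Bojko, Lim and Moreira \cite{BLM}. He reaches arbitrary $S$ through an extension of the universality argument which he credits to Joyce.

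The proof below works on the given Hilbert scheme and needs neither stage. It also shortens the proof of the other main result of \cite{Mor}, which was obtained there by calculating all the descendent invariants.

\begin{theorem}\label{maincubic}
Let $X$ be a smooth cubic 3-fold and $\beta$ the class of a line. For all $n$, all $k\geq -1$ and all $D\in\DD^X$,
\[\int_{[P_n(X,\beta)]^{\vir}}\L_kD=0.\]
\end{theorem}

\subsection{Integration by parts}

Suppose that $M$ is smooth. Since $E$ has rank 1, the identity and the trace give a splitting
\begin{equation}\label{splitting}
\E:=R\pi_\ast\RHom(E,E)=\E_0\oplus\Z,\qquad \Z=R\pi_\ast\O=H^\ast(X,\O_X)\otimes\O_M,
\end{equation}
where $\E_0$ is the traceless part. The family $E$ has a Kodaira--Spencer map $\kappa: T_M[-1]\to\E$, whose definition is recalled in section \ref{sec:field}. We deduce theorem \ref{main} from the next statement.

\begin{theorem}\label{general}
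Let $M$ and $X$ be smooth projective varieties and $E$ a perfect complex of rank $1$ on $M\times X$. If $\kappa$ is an isomorphism onto the summand $\E_0$, then $\int_M\L_kD=0$ for all $k\geq -1$ and $D\in\DD^X$.
\end{theorem}

Here is the idea. Differential forms on $M$ are polynomial functions on $T_M[-1]$, and by hypothesis $T_M[-1]$ consists of traceless endomorphisms. It therefore carries the vector field $v_k: x\mapsto x^{k+1}-\tr(x^{k+1})$. We show that $\L_k$ is realized as $v_k+\dv(v_k)$, so that $\L_kD$ is a total derivative.

The tools are not new. The calculus of Atiyah classes on $T_M[-1]$ comes from Kapranov \cite{Kap} and Markarian \cite{Mar}. Lemma \ref{parts} is integration by parts for the Berezin integral, and formula \eqref{cardy} is a family version of the Cardy condition of C\u{a}ld\u{a}raru and Willerton \cite{CW}. The resemblance between $T_k$ and the Chern character of the virtual tangent bundle was noticed in \cite{BLM}. In \cite{LM} the constraints are used to show, for quivers, that the derivations $R_k$ descend to cohomology; we go the other way and construct a derivation of cohomology first. A trace computation in Hodge cohomology is also central to the proof of the Gromov--Witten Virasoro conjecture proposed in \cite{LW}, which we do not use.

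\subsection{Plan of the paper}

Section \ref{sec:calculus} contains the integration by parts formula and the facts we need about Atiyah classes. Theorems \ref{general} and \ref{main} are proved in section \ref{sec:surface}. Section \ref{sec:cubic} deals with stable pairs and proves theorem \ref{maincubic}; it plays no role in theorem \ref{main}.

\section{Vector fields and Atiyah classes}\label{sec:calculus}

We work in the bounded derived category of coherent sheaves on a smooth projective variety $Y$. Tensor products are derived, and their factors are interchanged by the Koszul rule. All morphisms below have degree 0, so no further signs arise. Consider the commutative algebra
\[\Lambda_Y=\Sym(\Omega_Y[1])=\bigoplus_p\Lambda_Y^p,\qquad \Lambda^p_Y=\Omega_Y^p[p],\]
with zero differential. By Hodge theory its hypercohomology is the ring $H^\ast(Y)$, with $\Lambda_Y^p$ contributing $H^{p,\ast}(Y)$. In particular $\Hom(\O_Y,\Lambda_Y)=\bigoplus_pH^{p,p}(Y)$.

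For a complex $G$ we write $\End_\Lambda(G)=\Hom(G,G\otimes\Lambda_Y)$. Composition and the product of $\Lambda_Y$ make this an algebra over $\bigoplus_pH^{p,p}(Y)$, with a trace
\[\tr:\End_\Lambda(G)\to\bigoplus_pH^{p,p}(Y).\]
The trace commutes with pullback, and on a direct sum it is the sum of the traces of the diagonal blocks.

\subsection{Vector fields and their divergence}

Let $M$ be a smooth projective variety, and put $\Lambda=\Lambda_M$ and $\g=T_M[-1]=(\Lambda^1)^\vee$. Let
\[\iota:\g\otimes\Lambda\to\Lambda\]
be contraction, that is, the extension of the pairing $\g\otimes\Lambda^1\to\O_M$ by the Leibniz rule. The \emph{derivative} of a morphism $x:\O_M\to G\otimes\Lambda$ is
\[\partial x:\ \g\xrightarrow{1\otimes x}\g\otimes G\otimes\Lambda\cong G\otimes\g\otimes\Lambda\xrightarrow{1\otimes\iota}G\otimes\Lambda.\]
It is natural in $G$. When $G$ is an algebra, the Leibniz rule for $\iota$ gives $\partial(xy)=(\partial x)y+x(\partial y)$.

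\begin{definition}
A vector field is a morphism $v:\O_M\to\g\otimes\Lambda$. Its divergence is the trace of $\partial v\in\End_\Lambda(\g)$. Its action on $\Lambda$ is
\[\delta_v:\ \Lambda\xrightarrow{v\otimes 1}\g\otimes\Lambda\otimes\Lambda\longrightarrow\Lambda,\]
where the second arrow contracts $\g$ with the last factor and then multiplies.
\end{definition}

The Leibniz rule shows that $\delta_v$ is a derivation of $\Lambda$. It induces an even derivation of $H^\ast(M)$, which we also call $\delta_v$.

\begin{lemma}\label{parts}
For every vector field $v$ and every $f\in H^\ast(M)$,
\[\int_M\big(\delta_vf+\dv(v)f\big)=0.\]
\end{lemma}

\begin{proof}
The partial trace of the interchange $\g\otimes\g\to\g\otimes\g$ is the identity of $\g$, so $\dv(v)=\iota\circ v$. By the Leibniz rule, the composition
\[\Lambda\xrightarrow{v\otimes 1}\g\otimes\Lambda\otimes\Lambda\xrightarrow{1\otimes\textup{mult}}\g\otimes\Lambda\xrightarrow{\ \iota\ }\Lambda\]
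is therefore $\dv(v)+\delta_v$. The component of $\iota$ with target $\Lambda^{\dim M}$ is zero, because $\Lambda^{\dim M+1}=0$. Hence $\delta_vf+\dv(v)f$ has no component in $H^{\dim M,\ast}(M)$.
\end{proof}

\begin{remark}
For the Euler vector field, $\delta_v$ is multiplication by $p$ on $\Lambda^p$ and $\partial v$ is the identity of $\g$, whose trace is $-\dim M$. This is the case $k=0$ of what follows.
\end{remark}

\subsection{Basic facts about Atiyah classes}

The first-order neighbourhood of the diagonal of $Y$ defines a morphism $\Delta_\ast\O_Y\to\Delta_\ast\Omega_Y[1]$ of Fourier--Mukai kernels. Applying it to a complex $G$ gives the Atiyah class $\at(G):G\to G\otimes\Lambda^1_Y$. After rescaling by a universal nonzero constant, it has the following standard properties; see \cite[Section 10.1]{HL}, \cite[Sections 3, 4]{BuF} and \cite{Mar}.
\begin{enumerate}
\item[(a)] It is natural in $G$, compatible with pullback, and satisfies the Leibniz rule for tensor products. The Atiyah class of $\RHom(G,G')$ is postcomposition with $\at(G')$ minus precomposition with $\at(G)$.
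\item[(b)] $\ch(G)=\tr\exp(\at(G))$.
\end{enumerate}
On a product $Y\times X$ the cotangent bundle splits, and so does the Atiyah class: $\at(G)=\at_Y(G)+\at_X(G)$. We need two facts about the components.
\begin{enumerate}
\item[(c)] For the projection $\pi:Y\times X\to Y$ we have $\at(R\pi_\ast G)=R\pi_\ast\at_Y(G)$.
\item[(d)] $\at_Y(G)$ and $\at_X(G)$ commute in $\End_\Lambda(G)$.
\end{enumerate}
For (c), note that $\at_Y$ is obtained by applying the above morphism of kernels in the $Y$ direction. This commutes with $R\pi_\ast$ by base change and the projection formula. For (d), note that $\Lambda_Y^1$ is pulled back from $Y$, so $\at_X(G\otimes\Lambda^1_Y)=\at_X(G)\otimes 1$ by (a). The claim is then the naturality of $\at_X$ with respect to the morphism $\at_Y(G):G\to G\otimes\Lambda^1_Y$.

\section{Virasoro constraints for the Hilbert scheme of points}\label{sec:surface}

Throughout this section $M$ and $X$ are smooth and projective, and $E$ has rank 1. We first split $\L_k$ into a derivation and a multiplication operator. Propositions \ref{action} and \ref{divergence} identify these with the action and the divergence of a single vector field.

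\subsection{Rewriting the operators}\label{sec:rewrite}

A generator $\ch_i(\gamma)$ with $\gamma\in H^{p,q}(X)$ is realized in $H^{i+p-d,\ast}(M)$, so it is realized as zero if $i+p<d$. The ideal generated by such elements is preserved by $R_k$, since the coefficient in $R_k\ch_i(\gamma)$ vanishes when $i+p-d<0\leq i+p-d+k$. It is also preserved by $R_{-1}[\alpha]$ for $\alpha\in H^{0,\ast}(X)$, and hence by $\L_k$. From now on we replace $\DD^X$ by its quotient by this ideal. The quotient is free on the $\tau_a(\gamma)$, and
\[R_k\tau_a(\gamma)=a\,\tau_{a+k}(\gamma),\qquad R_{-1}[\alpha]\tau_a(\gamma)=a\,\tau_{a-1}(\alpha\gamma)\quad\textup{for }\alpha\in H^{0,\ast}(X).\]

In the definition of $S_k$ we have $(k+1)!\ch_{k+1}(\gamma^R)=-\tau_{k+1}(\gamma^R)$. Expand $S_k$ by the Leibniz rule, and use that $\Delta_\ast1$ is invariant under the signed interchange of its two factors. We get $\L_k=R_k'+T_k'$, where
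\begin{align}
R_k'&=R_k-\sum_{p^R=0}\tau_{k+1}(\gamma^L)\,R_{-1}[\gamma^R],\label{Rprime}\\
T_k'&=T_k-(k+1)\,\tau_k(\theta),\qquad \theta=\sum_{p^L=0}\gamma^L\gamma^R\in H^{d,d}(X).\label{Tprime}
\end{align}
Here $R_k'$ is an even derivation and $T_k'$ acts by multiplication.

For $k=-1$ we have $T'_{-1}=0$. The classes $\tau_0(\gamma^L)$ in \eqref{Rprime} are realized as $\int_X\gamma^L$, and $\sum(\int_X\gamma^L)\gamma^R=1$. So $\L_{-1}D$ is realized as zero, and we may assume $k\geq 0$.

\subsection{The vector field}\label{sec:field}

Let $A=\at_M(E)$ and $B=\at_X(E)$, and define even classes
\[u_a=\tr(A^ae^B),\qquad t_a=\tr(A^a)\qquad\textup{in } H^{a,\ast}(M)\otimes H^\ast(X).\]
Thus $t_a$ is the component of $u_a$ in $H^\ast(M)\otimes H^{0,\ast}(X)$. By (b) and (d) we have $\ch(E)=\sum_au_a/a!$. Comparing Hodge types, the descendents are realized as
\begin{equation}\label{tau}
\tau_a(\gamma)=\pi_\ast(u_a\gamma).
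\end{equation}
We will also use the projection formula for the diagonal $M\times X\to M\times X\times X$. For even classes $x,y\in H^\ast(M\times X)$, an even class $\alpha\in H^\ast(X)$ and any $\gamma\in H^\ast(X)$, it reads
\begin{equation}\label{kunneth}
\pi_\ast(xy\alpha\gamma)=\sum_{\Delta_\ast\alpha}\pi_\ast(x\gamma^L)\,\pi_\ast(y\gamma^R\gamma).
\end{equation}

The complex $\E$ is an algebra under composition, and adjunction gives an isomorphism of algebras
\[\Hom(E,E\otimes\pi^\ast\Lambda)=\Hom(\O_M,\E\otimes\Lambda).\]
We may therefore regard the powers of $A$ as morphisms $\O_M\to\E\otimes\Lambda$. The Kodaira--Spencer map is the contraction of $A$ with tangent vectors,
\[\kappa=\partial A:\g\to\E.\]
At a point of $M$, and up to a nonzero constant, it sends a tangent vector to the class in $\Ext^1$ of the corresponding first-order deformation \cite[Section 10.1]{HL}. If $\ch_1(E)=0$, as in our two examples, then $t_1=0$ and so $\kappa$ factors through $\E_0$.

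Assume now that $\kappa:\g\to\E_0$ is an isomorphism, and let $\pr:\E\to\E_0$ be the projection in \eqref{splitting}.

\begin{definition}
For $k\geq 0$ we define the vector field
\[v_k=\kappa^{-1}\pr(A^{k+1})=\kappa^{-1}\big(A^{k+1}-t_{k+1}\big):\ \O_M\to\g\otimes\Lambda^{k+1}.\]
\end{definition}

\subsection{The action on descendents}

\begin{proposition}\label{action}
For every $D\in\DD^X$ we have $\delta_{v_k}D=R_k'D$ in $H^\ast(M)$.
\end{proposition}

\begin{proof}
Let $\delta$ be the derivation $\delta_{v_k}\boxtimes 1$ of $\Lambda_{M\times X}=\Lambda_M\boxtimes\Lambda_X$. Acting on coefficients, it defines a derivation of $\End_\Lambda(E)$ which commutes with the trace. It kills $B$, which involves no forms from $M$. Both $\delta A$ and $\kappa(v_k)$ are obtained from
\[v_k\otimes A:\O_M\to\g\otimes\Lambda\otimes\E\otimes\Lambda^1\]
by pairing the two outer factors. Hence $\delta A=A^{k+1}-t_{k+1}$. Since $t_{k+1}$ is a scalar,
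\[\delta u_a=\delta\tr(A^ae^B)=a\,(u_{a+k}-t_{k+1}u_{a-1}).\]
Multiply by $\gamma$, push forward, and apply \eqref{kunneth} with $\alpha=1$. The class $\pi_\ast(t_{k+1}\gamma^L)$ equals $\tau_{k+1}(\gamma^L)$ if $p^L=d$, that is if $p^R=0$, and vanishes otherwise. Therefore
\[\delta_{v_k}\tau_a(\gamma)=a\,\tau_{a+k}(\gamma)-a\sum_{p^R=0}\tau_{k+1}(\gamma^L)\,\tau_{a-1}(\gamma^R\gamma)=R_k'\tau_a(\gamma).\]
This proves the claim on generators, and both sides are derivations.
\end{proof}

\subsection{The divergence}

\begin{proposition}\label{divergence}
We have $\dv(v_k)=T_k'$ in $H^\ast(M)$.
\end{proposition}

\begin{proof}
Let $\lambda,\rho\in\End_\Lambda(\E)$ be left and right multiplication by $A$, and let $U=\sum_{a+b=k}\rho^a\lambda^b$. The Leibniz rule gives
\[\partial(A^{k+1})=\sum_{a+b=k}A^b(\partial A)A^a=U\circ\kappa,\qquad\textup{so}\qquad \partial v_k=\kappa^{-1}\circ\pr\circ\, U\circ\kappa.\]
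Thus $\kappa$ identifies $\partial v_k$ with the diagonal block of $U$ on $\E_0$. If $U_\Z$ denotes the diagonal block on $\Z$, then
\[\dv(v_k)=\tr(U)-\tr(U_\Z).\]
We show that these two traces are the two terms of \eqref{Tprime}.

\smallskip
\emph{The trace of $U_\Z$.} Before pushing forward to $M$, the operator $U$ sends the identity of $E$ to $(k+1)A^k$. Hence $U_\Z$ is multiplication by $(k+1)t_k$ on $\Z=H^\ast(X,\O_X)\otimes\O_M$. Multiplication by a class $\alpha\in H^{0,q}(X)$ on $H^\ast(X,\O_X)$ has supertrace $\int_X\alpha\theta$. Indeed, both sides vanish for $q>0$, and for $q=0$ this follows by writing the diagonal in dual bases. Applying this to the K\"unneth components of $t_k$ gives
\[\tr(U_\Z)=(k+1)\,\pi_\ast(t_k\theta)=(k+1)\,\tau_k(\theta).\]

\smallskip
\emph{The trace of $U$.} Let $\dagger$ be the ring involution of $H^\ast(M\times X)$ which acts on $H^\ast(M)\otimes H^{p,\ast}(X)$ by $(-1)^p$. Then $\ch(E^\vee)=\sum_a(-1)^au_a^\dagger/a!$. We claim that
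\begin{equation}\label{cardy}
\tr(\rho^a\lambda^b)=\pi_\ast\big(u_a^\dagger\,u_b\td(X)\big).
\end{equation}
Let $E_1,E_2$ be the two pullbacks of $E$ to $M\times M\times X$, and consider the complex $G=R\pi_\ast\RHom(E_1,E_2)$ on $M\times M$. By (a) and (c), the components of $\at(G)$ along the two factors are $-\rho_1$ and $\lambda_2$. Here $\rho_1$ is precomposition with the first pullback of $A$, and $\lambda_2$ is postcomposition with the second. They commute by (d). By (b) and Grothendieck--Riemann--Roch,
\[\sum_{a,b}\frac{(-1)^a}{a!\,b!}\tr(\rho_1^a\lambda_2^b)=\ch(G)=\pi_\ast\big(\ch(E_1^\vee)\ch(E_2)\td(X)\big).\]
Take the component in $H^{a,\ast}(M)\otimes H^{b,\ast}(M)$, which isolates one term on the left, and restrict it to the diagonal of $M\times M$. By base change $(G,\rho_1,\lambda_2)$ restricts to $(\E,\rho,\lambda)$, and we obtain \eqref{cardy}.

The class $\sum_{a+b=k}u_a^\dagger u_b$ is fixed by $\dagger$, so it involves $H^{p,\ast}(X)$ only for even $p$. When we sum \eqref{cardy} over $a+b=k$, only the $\td_j(X)$ with $j\equiv d\bmod 2$ can therefore contribute. By \eqref{tau} we have $\pi_\ast(u_a^\dagger\gamma^L)=(-1)^{d-p^L}\tau_a(\gamma^L)$. So \eqref{kunneth} gives
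\[\tr(U)=\sum_{j\equiv d\bmod 2}\ \sum_{\Delta_\ast\td_j(X)}\ \sum_{a+b=k}(-1)^{d-p^L}\tau_a(\gamma^L)\tau_b(\gamma^R)=T_k.\qedhere\]
\end{proof}

\subsection{Proof of theorems \ref{general} and \ref{main}}

\begin{proof}[Proof of theorem \ref{general}]
The case $k=-1$ was settled in section \ref{sec:rewrite}. For $k\geq 0$, propositions \ref{action} and \ref{divergence} give
\[\L_kD=\delta_{v_k}D+\dv(v_k)D\quad\textup{in }H^\ast(M),\]
and the integral of this class vanishes by lemma \ref{parts}.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The Hilbert scheme $S^{[n]}$ is smooth and projective of dimension $2n$ \cite{Fog}. It remains to check the well-known fact that $\kappa:\g\to\E_0$ is an isomorphism. This can be done on the derived fibre at each point $Z\in S^{[n]}$.

Let $I$ be the ideal of $Z$. Since $Z$ has codimension 2, we have $\mathcal Hom(I,I)=\mathcal Hom(I,\O_S)=\O_S$. Hence
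\[\Hom(I,I)=H^0(\O_S),\qquad\Ext^2(I,I)^\vee=\Hom(I,I\otimes K_S)=H^0(K_S).\]
It follows that the traceless groups $\Ext^i(I,I)_0$ vanish for $i\neq 1$. By Riemann--Roch, $\Ext^1(I,I)_0$ has dimension $\chi(\O_S)-\chi(I,I)=2n$. Up to a nonzero constant, $\kappa$ is given at $Z$ by the connecting map
\[T_ZS^{[n]}=\Hom(I,\O_Z)\to\Ext^1(I,I)\]
of the sequence $0\to I\to\O_S\to\O_Z\to 0$. This map is injective because $\Hom(I,I)=\Hom(I,\O_S)$. Its image lies in $\Ext^1(I,I)_0$ and has dimension $2n$, so it is all of $\Ext^1(I,I)_0$. Theorem \ref{general} applies.
\end{proof}

\section{The cubic 3-fold}\label{sec:cubic}

\subsection{Smooth moduli spaces of stable pairs}

Let $X$ be a smooth projective 3-fold, and suppose that $P=P_n(X,\beta)$ is smooth. The virtual class is defined by the dual of $\kappa[1]:T_P\to\E_0[1]$, which is a perfect obstruction theory \cite[Section 2]{PT}. So $\E_0$ has cohomology only in degrees 1 and 2, the map $\kappa$ identifies $T_P$ with $\mathcal H^1(\E_0)$, and $\Obs=\mathcal H^2(\E_0)$ is a vector bundle of rank $\dim P-d_\beta$. Its Euler class is $[P]^{\vir}$ \cite[Proposition 5.6]{BeF}. When $\Obs=0$, theorem \ref{general} gives the following.

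\begin{corollary}\label{unobstructed}
If $P_n(X,\beta)$ is smooth of dimension $d_\beta$, then
\[\int_{[P_n(X,\beta)]^{\vir}}\L_kD=0\quad\textup{for all }k\geq -1\textup{ and }D\in\DD^X.\]
\end{corollary}

This covers $P_n(S\times\PP^1,n[\PP^1])\cong S^{[n]}$, where $d_\beta=2n$, and so gives the stable pairs formulation of theorem \ref{main} stated in \cite{Mor}.

\subsection{The moduli spaces for the line class}

Let $X\subseteq\PP^4$ be a smooth cubic, with hyperplane class $H$ and point class $\p=H^3/3$. We have $K_X=\O_X(-2)$ and $H^{0,q}(X)=0$ for $q>0$, so $\td_1(X)=H$ and $\td_3(X)=\theta=\p$. By the Lefschetz hyperplane theorem,
\begin{equation}\label{diagonalH}
\Delta_\ast H=H\otimes\p+\tfrac13H^2\otimes H^2+\p\otimes H.
\end{equation}
The Fano scheme $F$ of lines on $X$ is a smooth connected projective surface \cite{AK}. Let $\Cu\subseteq F\times X$ be the universal line, and put $W_m=R\pi_\ast\O_\Cu(m)$ and $g=c_1(W_1)$. For $m\geq 0$ the bundle $W_m=\Sym^mW_1$ has rank $m+1$ and first Chern class $\binom{m+1}{2}g$. Moreover $W_{-1}=0$ and $W_{-2}=(\det W_1)^\vee[-1]$.

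Let $\beta$ be the line class, so that $d_\beta=2$. The descriptions of the moduli space and of its virtual class that follow are due to Moreira \cite{Mor}; we include short derivations.

A stable pair of class $\beta$ is scheme-theoretically supported on a Cohen--Macaulay curve of degree 1, that is, on a line $L$. It is therefore a nonzero section of $\O_L(m)$, where $m=n-1\geq 0$. For a flat family $\FF$ of such sheaves, cohomology and base change shows that $N=\pi_\ast\FF(-m)$ is a line bundle and that $\pi^\ast N\to\FF(-m)$ is surjective. Thus $\FF(-m)\otimes\pi^\ast N^{-1}$ is the structure sheaf of a flat family of lines. We conclude that, as a scheme, $P=P_{m+1}(X,\beta)$ is the bundle of one-dimensional subspaces of $W_m$, and
\[\FF=\O_\Cu(m)\otimes\O_P(1).\]
In particular $P$ is smooth of dimension $m+2$. Put $z=c_1(\O_P(1))$, and let $h\in H^{1,1}(P)$ be the realization of $\ch_3(H)$.

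\begin{lemma}\label{virtual}
For $m\geq 1$, the class $[P]^{\vir}\in H^\ast(P)$ is divisible by $g$, and $\int_{[P]^{\vir}}h^2=0$.
\end{lemma}

\begin{proof}
Write $V=R\pi_\ast\FF=W_m\otimes\O_P(1)$ and $V'=R\pi_\ast(\FF\otimes K_X)=W_{m-2}\otimes\O_P(1)$. For any $m\geq 0$, Serre duality and the Euler sequence give, in $K$-theory,
\[\Obs-T_P=\E_0=R\pi_\ast\RHom(\O_\Cu,\O_\Cu)-V+(V')^\vee,\qquad T_P=T_F+V-\O.\]
So $\Obs-(V')^\vee$ is the pullback of a class on $F$ which does not depend on $m$. For $m=0$ we have $P=F$ and $\Obs=0$, which shows that this class is $\det W_1$. For $m\geq1$ the bundle $V'$ has rank $m-1$, and hence
\[[P]^{\vir}=g\,c_{m-1}\big((V')^\vee\big)=(-1)^{m-1}g\Big(z^{m-1}+\tbinom{m-1}{2}g\,z^{m-2}\Big).\]

The class $(1-e^{-2H})\td(X)$ is $2H$ plus a multiple of $\p$, and $\ch_1(\FF)=0$. Grothendieck--Riemann--Roch therefore gives
\[2h=c_1(V)-c_1(V')=2z+(2m-1)g.\]
Finally, $\int_Pg^2z^m=\int_Fg^2$ and $\int_Pgz^{m+1}=-\binom{m+1}{2}\int_Fg^2$, so
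\[\int_{[P]^{\vir}}h^2=(-1)^{m-1}\Big(-\tbinom{m+1}{2}+\tbinom{m-1}{2}+2m-1\Big)\int_Fg^2=0.\qedhere\]
\end{proof}

\subsection{Proof of theorem \ref{maincubic}}

The moduli space is empty for $n\leq 0$, and for $n=1$ it is the surface $F$, to which corollary \ref{unobstructed} applies. Let $m=n-1\geq 1$. Section \ref{sec:rewrite} uses no hypothesis on $\kappa$, so we may take $k\geq 0$ and write $\L_k=R_k'+T_k'$.

Since $g$ annihilates the ideal $H^{2,\ast}(F)$, lemma \ref{virtual} shows that integration over $[P]^{\vir}$ is well defined on the polynomial ring
\[Q=\big(H^\ast(F)/H^{2,\ast}(F)\big)[h],\]
in which $h$ is a free variable. As $h-z$ is a multiple of $g$, we can write $\ch(\FF)=e^h\xi$ with $\xi\in H^\ast(F\times X)$. Let $x_j(\gamma)$ be the component of $\pi_\ast(\xi\gamma)$ in $H^{j,\ast}(F)$. Then descendent integrals factor through the homomorphism $\DD^X\to Q$ given by
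\[\tau_0(\gamma)\mapsto\int_X\gamma-x_0(\gamma),\qquad \tau_a(\gamma)\mapsto-x_0(\gamma)h^a-a\,x_1(\gamma)h^{a-1}\quad(a\geq 1).\]
These formulas show that $R_k$ corresponds to the derivation of $Q$ defined by
\[xh^i\mapsto\big(j(k+1)+i\big)xh^{i+k},\qquad x\in H^{j,\ast}(F),\ j=0,1.\]

The class $\xi$ begins in codimension 2, so $x_j(\gamma)=0$ when $\gamma\in H^{p,\ast}(X)$ and $j<p-1$. Also $x_0(H)=1$, and $x_1(H)=0$ by the definition of $h$. Thus in $Q$
\[\tau_0(\p)=1,\qquad\tau_{a+1}(\p)=0,\qquad\tau_a(H^2)\tau_b(H^2)=0,\qquad\tau_a(H)=-h^a\]
for all $a,b\geq 0$. By \eqref{Rprime}, \eqref{Tprime} and \eqref{diagonalH}, the elements $R_k'D$ and $R_kD$ have the same image in $Q$, and $T_k'$ maps to $-2h^k$. So $\L_k$ corresponds to the operator
\[xh^i\mapsto\big(j(k+1)+i-2\big)xh^{i+k}.\]

Take $x$ of pure Hodge type. The integral of $xh^{i+k}$ over $[P]^{\vir}$ vanishes unless $x$ has type $(j,j)$ and $j+i+k=2$. In that case the coefficient above is $(j-1)k$. If $j=1$ the coefficient is zero. If $j=0$ the integral is a multiple of $\int_{[P]^{\vir}}h^2$, which is zero by lemma \ref{virtual}. \qed

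\end{document}
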